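\documentclass[11pt]{amsart}
\usepackage{amssymb,stmaryrd}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\rad}{\mathsf{rad}}
\DeclareMathOperator{\End}{\mathsf{End}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\wt}{\mathsf{wt}}
\newcommand{\Oco}{\Omega_{\mathsf{co}}}
\newcommand{\eps}{\varepsilon}

\title{A short proof of the classification of real nodal orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
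We give a short proof of the theorem of Burban and Drozd classifying complete real nodal orders. It reduces the problem to the description of simple bimodules over finite-dimensional simple real algebras.
\end{abstract}

\maketitle

\section{Introduction}

A nodal order is a non-commutative analogue of the completed local ring of an ordinary double point of a curve. Over an algebraically closed field, these are the only orders which are not representation-wild \cite{Drozd}. Their derived categories are tame \cite{BDderived}, and their structure was determined by Voloshyn \cite{Voloshyn}.

Real nodal orders occur in the theory of real Harish-Chandra modules \cite{BDGelfand}. Burban and Drozd \cite[Theorems 6.3 and 6.8]{BD} showed that their isomorphism classes correspond bijectively to equivalence classes of certain combinatorial tuples. We give a simpler proof of this result, with the same normal forms and the same equivalence relation.

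A nodal order is glued from a hereditary order $H$ with radical $J$ and a semi-simple subalgebra $\Lambda\subseteq H/J$. The proof in \cite{BD}, which is the only one known to us, studies $H$ through its rational envelope. It combines Harada's structure theorem \cite{Harada} with a computation of the Brauer group of $\RR(\!(t)\!)$. It then finds the automorphisms of $H$ by bringing the elements of its normalizer to monomial form. The subalgebra $\Lambda$ is described in the basic case by an analysis of quadratic extensions of skew fields, and the general case is deduced by Morita theory.

All these steps can be avoided. The order $H$ is the completed tensor algebra of $J/J^2$, and a rank count shows that $J/J^2$ is a sum of simple bimodules which permute the simple factors of $H/J$. The position of $\Lambda$ in $H/J$ is also governed by bimodules. But a simple bimodule between two simple real algebras is determined by at most one sign. Both halves of the classification follow from this fact, and the equivalence relation of \cite{BD} records how the signs change under complex conjugation of the factors.

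The statement, the normal forms and the reduction to pairs $(H,\Lambda)$ are due to Burban and Drozd. Their list of elementary embeddings essentially goes back to Iyama \cite{Iyama}, and a multiplicity count related to the one in Section \ref{S:Pairs} appears in \cite[Theorem 3.5]{BDaspects}. The presentation of hereditary algebras as tensor algebras is classical; see \cite{Gabriel} and \cite[Chapter 8]{DK}, as well as \cite{IM} for completed tensor algebras. The closest precedent for Section \ref{S:Hereditary} is Kussin's description of the complete local rings of non-commutative regular curves by twisted power series \cite{Kussin}. Bimodules between $\RR$, $\CC$ and $\HH$ are a standard tool for real algebras; see for instance \cite{Li}. Our contribution is to derive the whole classification from these ideas, through the lifting criterion of Theorem \ref{T:Lift}. The auxiliary results of \cite{BD} over other base fields are neither used nor reproved.

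The text is organized as follows.

\smallskip\noindent
Section \ref{S:Prelim} contains the definitions and the lemma on bimodules.

\smallskip\noindent
In Section \ref{S:Hereditary} we decide which isomorphisms between the semi-simple quotients of two real hereditary orders lift to the orders (Theorem \ref{T:Lift}).

\smallskip\noindent
In Section \ref{S:Pairs} we list the possible subalgebras $\Lambda$ up to conjugacy (Theorem \ref{T:Pairs}).

\smallskip\noindent
Section \ref{S:Main} combines these two results into the classification (Theorem \ref{T:Main}).

\smallskip\noindent
\emph{Notation and conventions}.
\begin{itemize}
\item Algebras, homomorphisms, bimodules and dimensions are taken over $\RR$. Subalgebras contain the unit. Modules are left modules unless stated otherwise, and $\ell_A(M)$ is the length of an $A$-module $M$.
\item Besides Nakayama's lemma and the theorems of Wedderburn--Artin and Frobenius, we use two textbook facts on finite-dimensional real algebras \cite{DK}.
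\begin{itemize}
\item[(F1)] A tensor product of two semi-simple algebras is semi-simple, and its center is the tensor product of their centers.
\item[(F2)] Every algebra $B$ has a subalgebra $B_0$ with $B=B_0\oplus\rad(B)$ (Wedderburn's principal theorem).
\end{itemize}
\end{itemize}

\section{Preliminaries on nodal orders and bimodules}\label{S:Prelim}

\begin{definition}
A \emph{real order} is a non-zero algebra $A$ which is free of finite rank over some central subalgebra $R=\RR\llbracket t\rrbracket$, and for which $Q(A)=A[t^{-1}]$ is semi-simple. An \emph{overorder} of $A$ is a ring $A\subseteq H\subset Q(A)$ which is finitely generated as an $A$-module.

We call $A$ \emph{nodal} if it has a hereditary overorder $H$ such that $\rad(A)=\rad(H)$ and $\ell_A(H\otimes_AU)\le2$ for every simple $A$-module $U$.
\end{definition}

By Noether normalization, real orders are the same as the complete $\RR$-orders of \cite[Section 2]{BD}. Isomorphisms are not required to respect $R$. They nevertheless extend to $Q(A)$, which is the localization of $A$ at all central non-zero-divisors. The radical $J$ of a real order $A$ satisfies $J^N\subseteq tA\subseteq J$ for some $N$. Hence all $A/J^n$ are finite-dimensional and $A=\varprojlim A/J^n$.

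A semi-simple subalgebra $\Lambda$ of a finite-dimensional semi-simple algebra $\Gamma$ is called \emph{nodal} if $\ell_\Lambda(\Gamma\otimes_\Lambda U)\le2$ for every simple $\Lambda$-module $U$.

\begin{lemma}\label{L:Glue}
The real nodal orders are exactly the algebras
\[
H\vee\Lambda=\{a\in H\mid a+J\in\Lambda\},
\]
where $H$ is a hereditary real order, $J=\rad(H)$ and $\Lambda\subseteq H/J$ is a nodal subalgebra. Moreover, $\rad(H\vee\Lambda)=J$ and $Q(H\vee\Lambda)=Q(H)$.
\end{lemma}

\begin{proof}
Let $\Lambda\subseteq H/J$ be any semi-simple subalgebra and $A=H\vee\Lambda$. Then $A$ contains $\RR+J$, hence both $R$ and $tH$. So it is a real order with $Q(A)=Q(H)$. Since $1+J$ is a group contained in $A$ and $A/J=\Lambda$ is semi-simple, $\rad(A)=J$. For a simple $A$-module $U$ we have $H\otimes_AU=(H/J)\otimes_\Lambda U$, so the length conditions for $A\subseteq H$ and for $\Lambda\subseteq H/J$ coincide. Finally, a nodal order $A$ with overorder $H$ as in the definition equals $H\vee(A/J)$.
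\end{proof}

\begin{lemma}\label{L:Bimod}
Let $B$ and $C$ be finite-dimensional simple algebras. Every $(B,C)$-bimodule is semi-simple. If $B$ or $C$ has center $\RR$, there is only one simple bimodule up to isomorphism. If both have center $\CC$, there are two, distinguished by the sign in the identity $vi=\pm iv$.
\end{lemma}

\begin{proof}
By (F1), the algebra $B\otimes_\RR C^{\mathrm{op}}$ is semi-simple. In the first case its center is a field. In the second case its center is $\CC\otimes_\RR\CC\cong\CC\times\CC$, and $1\otimes i=\pm i\otimes1$ on the two factors.
\end{proof}

From now on, $\Gamma$ denotes a semi-simple algebra with a chosen identification
\begin{equation}\label{E:Gamma}
\Gamma=\prod_{\omega\in\Omega}\Gamma_\omega,\qquad \Gamma_\omega=M_{n_\omega}(\FF_\omega),\qquad \FF_\omega\in\{\RR,\CC,\HH\}.
\end{equation}
Let $e_\omega$ be the unit of $\Gamma_\omega$ and $S_\omega=\FF_\omega^{n_\omega}$ its simple module. We call $\omega$ \emph{complex} if $\FF_\omega=\CC$, and then put $i_\omega=ie_\omega$. The set of complex elements is denoted by $\Oco$.

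An isomorphism $g\colon\Gamma\to\Gamma'$ determines a bijection $\varphi\colon\Omega\to\Omega'$ and a function $\eps\colon\Oco\to\{\pm1\}$ by the rules
\[
g(e_\omega)=e'_{\varphi\omega},\qquad g(i_\omega)=\eps(\omega)\,i'_{\varphi\omega}.
\]
We call $(\varphi,\eps)$ the \emph{symbol} of $g$. It does not change when $g$ is composed with an inner automorphism. Every pair $(\varphi,\eps)$ with $\FF'_{\varphi\omega}=\FF_\omega$ and $n'_{\varphi\omega}=n_\omega$ for all $\omega$ is a symbol: permute the factors, applying complex conjugation where $\eps=-1$.

\section{Real hereditary orders and their isomorphisms}\label{S:Hereditary}

Let $H$ be a hereditary real order and $J=\rad(H)$. Write $\Gamma=H/J$ in the form \eqref{E:Gamma} and consider the $\Gamma$-bimodule $V=J/J^2$. Unadorned tensor products in this section are taken over $\Gamma$.

\begin{proposition}\label{P:Hered}
The order $H$ has the following properties.
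\begin{enumerate}
\item[(a)] There is an isomorphism from the completed tensor algebra $\prod_{n\ge0}V^{\otimes n}$ onto $H$ which induces the identity of $\Gamma$.
\item[(b)] There is a permutation $s$ of $\Omega$ such that, for all $\omega$, we have $\FF_{s\omega}=\FF_\omega$ and $Ve_\omega$ is a simple $(\Gamma_{s\omega},\Gamma_\omega)$-bimodule.
\item[(c)] $H=\{x\in Q(H)\mid xJ\subseteq J\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) A section $\Gamma\to H/J^n$ lifts to $H/J^{n+1}$: apply (F2) to the preimage of its image. In the limit we get a subalgebra $\Gamma\subset H$ with $H=\Gamma\oplus J$. By (F1) we can also split $J=V\oplus J^2$ as a $\Gamma$-bimodule.

The multiplication map $H\otimes V\to J$ becomes bijective modulo $J$, so it is onto by Nakayama's lemma. It splits because $J$ is projective, and its kernel vanishes, again by Nakayama's lemma. Thus
\begin{equation}\label{E:J}
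H\otimes V\cong J.
\end{equation}
By induction, multiplication identifies $H\otimes V^{\otimes n}$ with $J^n$. Since $H=\Gamma\oplus J$, this gives $J^n=V^{\otimes n}\oplus J^{n+1}$ for all $n$. The claim follows by completeness.

\smallskip
(b) For a finite-dimensional $\Gamma$-module $M$, let $\rho(M)$ be the rank over $R$ of the projective $H$-module $H\otimes M$. The function $\rho$ is additive, and positive on non-zero modules. By \eqref{E:J}, $H\otimes V\otimes M\cong J\otimes M$, and the latter has finite codimension in $H\otimes M$. Hence
\begin{equation}\label{E:Rank}
\rho(V\otimes M)=\rho(M).
\end{equation}
Next, $e_\omega V\ne0$ for all $\omega$. Otherwise $e_\omega J=e_\omega J^2$, so the right module $e_\omega J$ would vanish by Nakayama's lemma, although it contains $te_\omega\neq0$.

Take $M=\bigoplus_\omega S_\omega$. Every simple module occurs in $V$, and $V$ is a summand of a direct sum of copies of $V\otimes M$. Therefore $M$ is a summand of $V\otimes M$, and \eqref{E:Rank} forces $V\otimes M\cong M$. By \eqref{E:Rank} again, no $V\otimes S_\omega$ is zero. It follows that
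\[
V\otimes S_\omega\cong S_{s\omega}
\]
for a permutation $s$ of $\Omega$.

In particular, $Ve_\omega\cong(V\otimes S_\omega)^{n_\omega}$ is a $(\Gamma_{s\omega},\Gamma_\omega)$-bimodule. It is simple, since a proper direct decomposition would give one of $V\otimes S_\omega$. Finally, the functor $V\otimes-$ gives a homomorphism of division algebras $\End_\Gamma(S_\omega)\to\End_\Gamma(S_{s\omega})$, so $\dim\FF_\omega\le\dim\FF_{s\omega}$. Going around the cycles of $s$, we obtain equality.

\smallskip
(c) Since every simple module occurs in $V$, there is a surjection $V^{\oplus m}\to\Gamma$ of left modules. By \eqref{E:J} it induces an $H$-linear surjection $f\colon J^{\oplus m}\to H$, which becomes $Q(H)$-linear after inverting $t$. Choose $y$ with $f(y)=1$. If $xJ\subseteq J$, then $x=f(xy)\in H$. The other inclusion is clear.
\end{proof}

For $\omega\in\Oco$, let $\kappa(\omega)=\pm1$ be the sign of the simple bimodule $Ve_\omega$, that is,
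\[
v\,i_\omega=\kappa(\omega)\,i_{s\omega}v\qquad\text{for all }v\in Ve_\omega.
\]

\begin{theorem}\label{T:Lift}
Let $H$ and $H'$ be hereditary real orders. An isomorphism $g\colon\Gamma\to\Gamma'$ with symbol $(\varphi,\eps)$ is induced by an isomorphism $H\to H'$ if and only if
\begin{equation}\label{E:Lift}
s'\varphi=\varphi s\qquad\text{and}\qquad
\kappa'(\varphi\omega)=\eps(\omega)\,\eps(s\omega)\,\kappa(\omega)\quad\text{for all }\omega\in\Oco.
\end{equation}
\end{theorem}

\begin{proof}
Regard $V'$ as a $\Gamma$-bimodule via $g$. If $g$ lifts, then $V\cong V'$. The converse holds by Proposition \ref{P:Hered}(a). The permutation attached to the $\Gamma$-bimodule $V'$ is $\varphi^{-1}s'\varphi$. If it equals $s$, then the sign of $V'$ at $\omega\in\Oco$ is $\eps(\omega)\eps(s\omega)\kappa'(\varphi\omega)$. By Proposition \ref{P:Hered}(b) and Lemma \ref{L:Bimod}, the isomorphism $V\cong V'$ is therefore equivalent to \eqref{E:Lift}.
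\end{proof}

We now compute $s$ and $\kappa$ for the orders that serve as normal forms. Put
\[
O_{\mathsf{re}}=\RR\llbracket z\rrbracket,\qquad
O_{\mathsf{cx}}=\CC\llbracket z\rrbracket,\qquad
O_{\mathsf{tc}}=\CC\llbracket z\rrbracket^{\mathsf{tw}},\qquad
O_{\mathsf{qt}}=\HH\llbracket z\rrbracket.
\]
In $O_{\mathsf{tc}}$ we have $z\lambda=\bar\lambda z$ for $\lambda\in\CC$, and in the other three rings $z$ is central. Each of them is a real order with respect to $t=z^2$, and becomes a skew field when $t$ is inverted.

Let $O$ be one of these rings and $\FF=O/zO$. For $\vec n=(n_1,\dots,n_l)\in\NN^l$, let $H(O,\vec n)$ be the real order of block matrices whose $(a,b)$-block has size $n_a\times n_b$, with entries in $O$ for $a\ge b$ and in $zO$ for $a<b$.

\begin{lemma}\label{L:Standard}
The order $H=H(O,\vec n)$ is hereditary, with $\Gamma=\prod_{a=1}^lM_{n_a}(\FF)$ and $s(a)\equiv a+1\pmod l$. If $\FF=\CC$, then $\kappa(a)=1$ for $a<l$, while $\kappa(l)=-1$ exactly when $O=O_{\mathsf{tc}}$.
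\end{lemma}

\begin{proof}
The matrices in $H$ whose diagonal blocks vanish modulo $z$ form an ideal $J$ with quotient $\prod_aM_{n_a}(\FF)$. A power of $J$ lies in $tH$, so $J=\rad(H)$.

Let $P_b$ be a column of $H$ in the $b$-th block. Then $JP_b=P_{b+1}$ for $b<l$, and $JP_l=P_1z\cong P_1$. Hence $J/J^2$ consists of the blocks $(b+1,b)$ with entries in $O/zO$ and the block $(1,l)$ with entries in $zO/z^2O$. This gives $s$ and $\kappa$.

The same formulas show that $J$ is projective. So all simple modules, and hence all modules of finite length, have projective dimension at most one. Let $L$ be a left ideal, and let $W$ be a left ideal of the semi-simple ring $Q(H)$ complementary to $L[t^{-1}]$. Then $L\oplus(W\cap H)$ has finite codimension in $H$, so it is projective, and so is $L$. For right ideals, use rows instead of columns.
\end{proof}

\section{Semi-simple nodal pairs over the real numbers}\label{S:Pairs}

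\begin{definition}\label{D:Gluing}
Let $\Omega$ be a finite set, with $\FF_\omega\in\{\RR,\CC,\HH\}$ given for each $\omega\in\Omega$. A \emph{gluing datum} $G=(\sim,\alpha,\beta,\gamma,\wt)$ on $\Omega$ consists of the following.
\begin{enumerate}
\item[(a)] A symmetric relation $\sim$ under which each element is related to at most one element, and such that $\omega\sim\nu$ implies $\FF_\omega=\FF_\nu$. An element is \emph{single} if it is related to nothing, \emph{doubled} if it is related to itself, and \emph{glued} otherwise.
\item[(b)] A label $\alpha(\omega)\in\{\mathsf{id},\mathsf{ex}\}$ for each single $\omega$, equal to $\mathsf{id}$ if $\FF_\omega=\RR$.
\item[(c)] A label $\beta(\omega)\in\{\mathsf{can},\mathsf{reg}\}$ for each doubled $\omega$, equal to $\mathsf{can}$ if $\FF_\omega=\HH$.
\item[(d)] A sign $\gamma\{\omega,\nu\}=\pm1$ for each pair $\omega\sim\nu$ of glued complex elements.
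\item[(e)] A function $\wt\colon\overline\Omega\to\NN=\{1,2,\dots\}$. The set $\overline\Omega$ is obtained from $\Omega$ by merging each glued pair into one element and splitting each $\omega$ labelled $\mathsf{can}$ into two elements $\omega_+,\omega_-$.
\end{enumerate}
\end{definition}

Write $m_\xi=\wt(\xi)$. The table below attaches to $G$ division algebras $D_\xi$, sizes $n_\omega$ and an embedding
\[
\jmath\colon\prod_{\xi\in\overline\Omega}M_{m_\xi}(D_\xi)\longrightarrow\Gamma=\prod_{\omega\in\Omega}M_{n_\omega}(\FF_\omega).
\]
We denote its image by $\Lambda_G$. The last column is explained in the proof of Theorem \ref{T:Pairs}.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{c|c|c|c|c|c}
\text{type}&\xi&(D_\xi,\FF_\omega)&n_\omega&\jmath&(p,q)\\ \hline
\mathsf{id}&\omega&D_\xi=\FF_\omega&m_\xi&\text{identity}&(1,1)\\
\mathsf{ex}&\omega&(\RR,\CC),\ (\CC,\HH)&m_\xi&\text{inclusion}&(1,2)\\
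\mathsf{reg}&\omega&(\CC,\RR),\ (\HH,\CC)&2m_\xi&\text{regular}&(2,1)\\
\mathsf{can}&\omega_+,\ \omega_-&D_\xi=\FF_\omega&m_{\omega_+}+m_{\omega_-}&\text{block diagonal}&(1,1)\\
\text{glued}&\{\omega,\nu\}&D_\xi=\FF_\omega=\FF_\nu&m_\xi&x\mapsto(x,x)\text{ or }(x,\bar x)&(1,1)
\end{array}
\]
In the last row $n_\nu=m_\xi$ as well, and $(x,\bar x)$ is used exactly when the pair is complex and $\gamma\{\omega,\nu\}=-1$. The regular embeddings are obtained by applying to each matrix entry the map
\[
\CC\to M_2(\RR),\ \ a+bi\mapsto\begin{pmatrix}a&-b\\ b&a\end{pmatrix},
\qquad\text{or}\qquad
\HH\to M_2(\CC),\ \ a+bj\mapsto\begin{pmatrix}a&b\\-\bar b&\bar a\end{pmatrix}.
\]

\begin{definition}\label{D:Carry}
Let $G$ and $G'$ be gluing data on $\Omega$ and $\Omega'$. Let $\varphi\colon\Omega\to\Omega'$ be a bijection with $\FF'_{\varphi\omega}=\FF_\omega$, and let $\eps\colon\Oco\to\{\pm1\}$ be a function. The pair $(\varphi,\eps)$ \emph{carries $G$ to $G'$} if the following hold.
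\begin{enumerate}
\item[(a)] The map $\varphi$ identifies $\sim,\alpha,\beta,\wt$ with $\sim',\alpha',\beta',\wt'$, where at each element labelled $\mathsf{can}$ the two weights may be interchanged.
\item[(b)] $\gamma'\{\varphi\omega,\varphi\nu\}=\eps(\omega)\,\eps(\nu)\,\gamma\{\omega,\nu\}$ for each glued complex pair $\{\omega,\nu\}$.
\end{enumerate}
\end{definition}

\begin{theorem}\label{T:Pairs}
Let $\Gamma$ be as in \eqref{E:Gamma}.
\begin{enumerate}
\item[(a)] The nodal subalgebras of $\Gamma$ are exactly the conjugates of the subalgebras $\Lambda_G$, where $G$ runs over the gluing data on $\Omega$ with sizes $n_\omega$.
\item[(b)] Let $\Lambda_G\subseteq\Gamma$ and $\Lambda_{G'}\subseteq\Gamma'$, and let $g\colon\Gamma\to\Gamma'$ be an isomorphism. Then $g(\Lambda_G)$ is conjugate to $\Lambda_{G'}$ if and only if the symbol of $g$ carries $G$ to $G'$.
\end{enumerate}
\end{theorem}

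\begin{proof}
\underline{Step 1: the datum of a nodal subalgebra}.
Let $\Lambda=\prod_\xi\Lambda_\xi$ be a semi-simple subalgebra of $\Gamma$, with $\Lambda_\xi\cong M_{m_\xi}(D_\xi)$ and simple modules $U_\xi$. Let $p_{\xi\omega}$ be the multiplicity of $S_\omega$ in $\Gamma\otimes_\Lambda U_\xi$, and $q_{\xi\omega}$ the multiplicity of $U_\xi$ in $S_\omega$. The adjunction $\Hom_\Gamma(\Gamma\otimes_\Lambda U_\xi,S_\omega)\cong\Hom_\Lambda(U_\xi,S_\omega)$ and a dimension count give
\begin{equation}\label{E:pq}
p_{\xi\omega}\dim\FF_\omega=q_{\xi\omega}\dim D_\xi,\qquad
n_\omega\dim\FF_\omega=\sum_\xi q_{\xi\omega}\,m_\xi\dim D_\xi.
\end{equation}
Join $\xi$ to $\omega$ when $q_{\xi\omega}\neq0$, or equivalently $p_{\xi\omega}\ne0$. The resulting bipartite graph has no isolated vertices, because $\Lambda\to\Gamma$ is unital and injective. The subalgebra $\Lambda$ is nodal if and only if
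\begin{equation}\label{E:Nodal}
\sum_\omega p_{\xi\omega}\,\ell_\Lambda(S_\omega)\le2\qquad\text{for all }\xi.
\end{equation}
Assume that this holds, and consider a connected component of the graph.
\begin{itemize}
\item Suppose it contains an $\omega$ with $\ell_\Lambda(S_\omega)\ge2$. By \eqref{E:Nodal} this length is $2$, and every neighbor $\xi$ of $\omega$ has $p_{\xi\omega}=1$ and no other neighbor. Either $S_\omega\cong U_\xi^{\oplus2}$ (type $\mathsf{ex}$), or $S_\omega$ is a sum of two non-isomorphic simple modules (type $\mathsf{can}$).
\item Otherwise, each $\omega$ in the component has just one neighbor. So the component contains only one $\xi$, all its edges have $q_{\xi\omega}=1$, and $\sum_\omega p_{\xi\omega}\le2$. Either $\xi$ has one neighbor, with $p_{\xi\omega}=1$ or $2$ (types $\mathsf{id}$ and $\mathsf{reg}$), or it has two neighbors $\omega,\nu$, with $p_{\xi\omega}=p_{\xi\nu}=1$ (glued type).
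\end{itemize}
Thus the components correspond to the rows of the table, with the multiplicities $(p,q)$ listed there on every edge. The columns $(D_\xi,\FF_\omega)$ and $n_\omega$ follow from \eqref{E:pq}.

In the glued case, both projections of $\Lambda_\xi\subset\Gamma_\omega\times\Gamma_\nu$ are isomorphisms. So for a complex pair there is a unique sign $\gamma\{\omega,\nu\}$ with
\begin{equation}\label{E:gamma}
i_\omega+\gamma\{\omega,\nu\}\,i_\nu\in\Lambda.
\end{equation}
We have obtained a gluing datum $G$ with sizes $n_\omega$, and we say that $\Lambda$ \emph{has datum} $G$. The only choice made was the labelling of $\omega_+$ and $\omega_-$ in the components of type $\mathsf{can}$.

Conversely, let $G$ be any gluing datum. By \eqref{E:pq}, the subalgebra $\Lambda_G$ has the multiplicities listed in the table. They satisfy \eqref{E:Nodal}, so $\Lambda_G$ is nodal, and it has datum $G$.

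\smallskip\noindent
\underline{Step 2: a subalgebra $\Lambda$ with datum $G$ is conjugate to $\Lambda_G$}.
Identify each $\Lambda_\xi$ with $M_{m_\xi}(D_\xi)$. The inclusion $\Lambda\subseteq\Gamma$ and the embedding $\jmath$ then make each $S_\omega$ into a $(\Lambda,\FF_\omega)$-bimodule in two ways. It suffices to show that these two bimodules are isomorphic. Indeed, an isomorphism is an invertible right $\FF_\omega$-linear map of $S_\omega$, that is, a unit of $\Gamma_\omega$, and these units together conjugate one embedding into the other.

For each neighbor $\xi$ of $\omega$, compare the two summands on which $\Lambda_\xi$ acts. They are $(\Lambda_\xi,\FF_\omega)$-bimodules of the same dimension $q_{\xi\omega}\dim U_\xi$. By Lemma \ref{L:Bimod} they are isomorphic, unless $D_\xi=\FF_\omega=\CC$.

In that case $q_{\xi\omega}=1$, so both are simple and we only have to match their signs. Composing the identification $\Lambda_\xi\cong M_{m_\xi}(\CC)$ with complex conjugation if necessary, we make the signs agree at one neighbor of $\xi$. A second neighbor exists only in the glued case, and then the signs agree there too, by \eqref{E:gamma}.

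\smallskip\noindent
\underline{Step 3: isomorphisms}.
Let $\Lambda$ have datum $G$, and let $g$ have symbol $(\varphi,\eps)$. The graph, its multiplicities and the numbers $m_\xi$ are preserved by $g$, while
\[
g(i_\omega+\gamma\,i_\nu)=\eps(\omega)\bigl(i'_{\varphi\omega}+\eps(\omega)\eps(\nu)\gamma\,i'_{\varphi\nu}\bigr).
\]
Hence $g(\Lambda)$ is nodal, and it has datum $G'$ if and only if $(\varphi,\eps)$ carries $G$ to $G'$. In particular, conjugation does not change the datum. Together with Steps 1 and 2, this shows that the nodal subalgebras with datum $G$ are exactly the conjugates of $\Lambda_G$. Both (a) and (b) follow.
\end{proof}

\section{The classification theorem}\label{S:Main}

The next two definitions restate those of \cite[Section 6]{BD}, where our tuples are called extended tuples.

\begin{definition}\label{D:Tuple}
A \emph{tuple} $T=(\Omega,\prec,\tau,\sim,\alpha,\beta,\gamma,\wt)$ consists of the following.
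\begin{enumerate}
\item[(a)] A non-empty finite partially ordered set $(\Omega,\prec)$ which is a disjoint union of mutually incomparable chains.
\item[(b)] A type $\tau(C)\in\{\mathsf{re},\mathsf{cx},\mathsf{tc},\mathsf{qt}\}$ for each of these chains $C$. For $\omega\in C$ we put $\FF_\omega=O_{\tau(C)}/zO_{\tau(C)}$.
\item[(c)] A gluing datum $G=(\sim,\alpha,\beta,\gamma,\wt)$ on $\Omega$.
\end{enumerate}
\end{definition}

For a chain $C=\{\omega_1\prec\dots\prec\omega_l\}$, let $\vec n_C=(n_{\omega_1},\dots,n_{\omega_l})$ be the vector of sizes given by $G$. The \emph{normal form} attached to $T$ is
\[
A_T=H_T\vee\Lambda_G,\qquad\text{where}\quad H_T=\prod_CH\bigl(O_{\tau(C)},\vec n_C\bigr).
\]
By Lemma \ref{L:Standard}, the permutation $s$ of $H_T$ moves every chain one step forward cyclically. The sign $\kappa$ is $-1$ exactly at the maximal elements of the chains of type $\mathsf{tc}$.

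\begin{definition}\label{D:Equiv}
Two tuples $T$ and $T'$ are \emph{equivalent} if there are a bijection $\varphi\colon\Omega\to\Omega'$ and a function $\eta\colon\Oco\to\{\pm1\}$, constant on each chain, with the following properties.
\begin{enumerate}
\item[(E1)] The map $\varphi$ sends each chain onto a chain of the same type by a rotation: $\varphi(\omega_a)=\omega'_{a+c}$, with indices modulo the length and $c$ depending on the chain.
\item[(E2)] The pair $(\varphi,\delta_\varphi\eta)$ carries $G$ to $G'$. Here $\delta_\varphi(\omega)=-1$ if $\omega$ lies in a chain of type $\mathsf{tc}$ with minimal element $\omega_1$ and $\varphi(\omega)\prec'\varphi(\omega_1)$. For all other complex $\omega$ we put $\delta_\varphi(\omega)=1$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{L:Signs}
Let $\varphi\colon\Omega\to\Omega'$ be a bijection with $\FF'_{\varphi\omega}=\FF_\omega$ for all $\omega$. A pair $(\varphi,\eps)$ satisfies \eqref{E:Lift} for $H_T$ and $H_{T'}$ if and only if $\varphi$ satisfies \textup{(E1)} and $\eps=\delta_\varphi\eta$ for some $\eta$ constant on each chain.
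\end{lemma}

\begin{proof}
The equality $s'\varphi=\varphi s$ means that $\varphi$ sends chains onto chains by rotations. Assume this, and consider on a complex chain $\omega_1\prec\dots\prec\omega_l$ the equations
\begin{equation}\label{E:Signs}
\eps(\omega)\,\eps(s\omega)=\kappa(\omega)\,\kappa'(\varphi\omega).
\end{equation}
Multiplying them, we see that they are solvable only if the chain and its image have the same type.

If the types agree, then $\delta_\varphi$ is a solution. This is clear for type $\mathsf{cx}$. For type $\mathsf{tc}$, let $\varphi(\omega_a)$ be the maximal element of the image, so that $\delta_\varphi(\omega_b)=-1$ exactly for $b>a$. If $a=l$, both sides of \eqref{E:Signs} are identically $1$. If $a<l$, both sides equal $-1$ exactly at $\omega_a$ and $\omega_l$. Finally, the solutions of \eqref{E:Signs} are the products of any one solution with the constant signs.
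\end{proof}

\begin{theorem}[Burban--Drozd]\label{T:Main}
The assignment $T\mapsto A_T$ induces a bijection from the equivalence classes of tuples to the isomorphism classes of real nodal orders. The order $A_T$ is basic, that is, $A_T/\rad(A_T)$ is a product of skew fields, if and only if $\wt$ is identically $1$.
\end{theorem}

\begin{proof}
By Lemma \ref{L:Glue}, Lemma \ref{L:Standard} and Theorem \ref{T:Pairs}(a), $A_T$ is a real nodal order with semi-simple quotient $\Lambda_G\cong\prod_\xi M_{\wt(\xi)}(D_\xi)$. This also proves the last assertion.

\smallskip\noindent
\underline{Every real nodal order has a normal form}.
Write the order as $A=H\vee\Lambda$, and choose an identification \eqref{E:Gamma} for $\Gamma=H/J$. Cut each cycle of $s$ into a chain $\omega_1\prec\dots\prec\omega_l$ with $s\omega_a=\omega_{a+1}$ for $a<l$. By Proposition \ref{P:Hered}(b), $\FF_\omega$ is constant on each chain. Give the chain the type $\mathsf{re}$ if $\FF_\omega=\RR$, and the type $\mathsf{qt}$ if $\FF_\omega=\HH$.

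On a complex chain, composing the identification of $\Gamma_{\omega_{a+1}}$ with complex conjugation changes only the signs $\kappa(\omega_a)$ and $\kappa(\omega_{a+1})$. Doing so where necessary for $a=1,\dots,l-1$ in turn, we achieve $\kappa(\omega_a)=1$ for all $a<l$. Give the chain the type $\mathsf{cx}$ if $\kappa(\omega_l)=1$, and the type $\mathsf{tc}$ otherwise.

By Theorem \ref{T:Pairs}(a), some inner automorphism $g$ of $\Gamma$ maps $\Lambda$ onto a subalgebra $\Lambda_G$. We now have a tuple $T$ for which $H$ and $H_T$ have the same $\Gamma$, $s$ and $\kappa$. The symbol of $g$ is $(\mathrm{id},1)$, so by Theorem \ref{T:Lift} it lifts to an isomorphism $H\to H_T$. This isomorphism maps $A$ onto $A_T$.

\smallskip\noindent
\underline{Isomorphisms between normal forms}.
An isomorphism $A_T\to A_{T'}$ preserves the radical and extends to $Q(A_T)\to Q(A_{T'})$. By Lemma \ref{L:Glue} and Proposition \ref{P:Hered}(c), the extension maps $H_T$ onto $H_{T'}$. Hence $A_T\cong A_{T'}$ if and only if some isomorphism $g\colon\Gamma\to\Gamma'$ with $g(\Lambda_G)=\Lambda_{G'}$ lifts to an isomorphism $H_T\to H_{T'}$.

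By Theorem \ref{T:Lift}, whether $g$ lifts depends only on its symbol. So it is enough to require that $g(\Lambda_G)$ be conjugate to $\Lambda_{G'}$. By Theorem \ref{T:Pairs}(b), we conclude that $A_T\cong A_{T'}$ if and only if some symbol $(\varphi,\eps)$ satisfies \eqref{E:Lift} and carries $G$ to $G'$.

Any pair carrying $G$ to $G'$ preserves $\FF_\omega$ and $n_\omega$, so it is automatically a symbol. By Lemma \ref{L:Signs}, the condition obtained is exactly the equivalence of $T$ and $T'$.
\end{proof}

\begin{remark}
Consider the graph on $\Oco$ with an edge of sign $\kappa(\omega)$ from each $\omega$ to $s\omega$, and an edge of sign $\gamma\{\omega,\nu\}$ for each glued pair. In both \eqref{E:Lift} and Definition \ref{D:Carry}(b), the sign of an edge is multiplied by the values of $\eps$ at its two ends. This is the switching of signed graphs \cite{Zaslavsky}. Thus the distinction between $\mathsf{cx}$ and $\mathsf{tc}$ and the function $\gamma$ together encode one class in the first cohomology group of this graph with coefficients in $\{\pm1\}$.
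\end{remark}

\begin{example}
Let $\Omega=\{\omega_1\prec\omega_2\}$ be a complex chain with $\omega_1\sim\omega_2$ and weight $1$. For type $\mathsf{cx}$, the two values of $\gamma$ give non-isomorphic orders. For type $\mathsf{tc}$, the non-trivial rotation has $\delta_\varphi(\omega_1)\delta_\varphi(\omega_2)=-1$, so the two values of $\gamma$ give isomorphic orders. Hence there are three real nodal orders of this shape.
\end{example}

\end{document}
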